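\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\sgn}{sgn}

\title[Affine Hecke algebras via leading terms]{Geometric realizations of affine Hecke algebras via leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
We give a short proof of Antor's theorem identifying affine Hecke algebras with unequal parameters with the equivariant $K$-theory of exotic Steinberg varieties. The proof works over the integers, for every connected reductive group and every rooted representation, in any characteristic. Its main point is that the affine Hecke algebra, as a ring of operators on its antispherical module, is determined by the leading terms of a basis. On the geometric side these leading terms can be read off from skyscraper sheaves. We need no transversality argument, no rank one geometry and no prior freeness or faithfulness result.
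\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
By work of Kazhdan--Lusztig \cite{KL87} and Ginzburg \cite{CG97}, the equivariant $K$-group of the Steinberg variety, with its convolution product, is an affine Hecke algebra with equal parameters. This isomorphism is the starting point for the Deligne--Langlands classification of simple modules. Kato \cite{Kat09} found that replacing the adjoint representation of the symplectic group by a suitable reducible representation produces the three-parameter algebra of type $C$.

Antor \cite{Ant25a} then obtained two independent parameters in all non-simply laced types, including $G_2$ and $F_4$, by working in small characteristic. His realization has been applied to the classification of simple modules \cite{Ant25a,Ant25b} and extended to affine Schur algebras \cite{LXY26}. The purpose of this paper is to give a simpler proof of the realization theorem. We obtain the same isomorphism as Antor, and we do not revisit its applications.

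We begin with the case of two parameters. Let $G$ be a simple algebraic group over an algebraically closed field of characteristic $p$, where either
\begin{itemize}
    \item $G$ has type $B_n$, $C_n$ or $F_4$ and $p=2$, or
    \item $G$ has type $G_2$ and $p=3$.
\end{itemize}
By \cite{Hog82,His84}, the short roots are then the non-zero weights of a $G$-submodule $\mathfrak{g}_s$ of the Lie algebra $\mathfrak{g}$. Put $V := \mathfrak{g}_s \oplus \mathfrak{g}/\mathfrak{g}_s$ and let two copies of $\mathbb{G}_m$ rescale the two summands. Given a Borel subgroup $B$ and a maximal torus in it, let $V^- \subset V$ be the sum of the weight spaces for the roots of $B$, and set
\begin{equation*}
    \tilde{V} := G \times^B V^-, \qquad Z := \tilde{V} \times_V \tilde{V}.
\end{equation*}
Write $\mathcal{H}^{\aff}_{q_1,q_2}$ for the extended affine Hecke algebra in which the short roots carry the parameter $q_1$ and the long roots carry $q_2$.

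\begin{mainthm}[Antor; see Theorem~\ref{thm: realization}]\label{thm: intro}
    The convolution algebra $K^{G \times \mathbb{G}_m \times \mathbb{G}_m}(Z)$ is isomorphic to $\mathcal{H}^{\aff}_{q_1,q_2}$ as a $\mathbb{Z}[q_1^{\pm 1},q_2^{\pm 1}]$-algebra.
\end{mainthm}

We prove this in the full generality of \cite[Theorem 2.19]{Ant25a}. Thus $G$ may be any connected reductive group, not necessarily simply connected, and $V$ may be any rooted representation, with any number of parameters (Definition~\ref{def: rooted}). The adjoint representation gives the equal parameter theorem.

The proof in \cite{Ant25a}, like the one in \cite[Chapter 7]{CG97}, compares the actions of the two algebras on a Laurent polynomial ring $R$. It rests on four intermediate results, which we list with their numbers in \cite{Ant25a}.
\begin{enumerate}[label=(\alph*)]
    \item The $K$-group of $Z$ is free over $R$, by a cellular fibration argument (Lemma 2.5).
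    \item The Hecke algebra acts faithfully on $R$ (Lemma 2.12).
    \item The component of $Z$ attached to a simple reflection acts by an explicit operator. This uses its structure as a $\mathbb{P}^1$-fibration, base change and the Weyl character formula in rank one (Lemmas 2.1, 2.2, 2.14, 2.15 and Proposition 2.16).
    \item These components generate the convolution algebra over $R$. This uses a transversality statement in $\tilde{V}^3$ and a computation of convolution products on open strata (Lemma 2.17 and Corollary 2.18).
\end{enumerate}

Our proof takes none of these as input. We expand operators on $R$ in terms of the Weyl group $W$, with rational functions as coefficients, and keep only the leading terms. The fiber of $Z$ over the base point of $G/B$ is a union of affine cells $F_w$, $w \in W$. The skyscraper sheaf at the origin of $F_w$ visibly acts by a multiple of $w$. Its Koszul resolution then shows that the closure of $F_w$ acts by an operator
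\begin{equation*}
    D_w = \Biggl( \prod_{\alpha>0,\ w^{-1}\alpha<0} \frac{1-\mathbf{q}(\alpha)e^{\alpha}}{1-e^{\alpha}} \Biggr) w + \text{terms of smaller length},
\end{equation*}
where $\mathbf{q}(\alpha)$ is the parameter of the root $\alpha$. This is the only geometric computation we make. For a simple reflection $s$, the single unknown coefficient of $D_s$ cancels in $D_s(1)-D_s$, and what is left is the Hecke operator $T_s+1$. So the operators coming from $Z$ include the Hecke algebra. There are no others, because $D_w$ and $(-1)^{l(w)}T_w$ have the same leading term.

The tools used here are not new. The action of the Hecke algebra on equivariant $K$-theory goes back to Lusztig \cite{Lus85}, and we take the comparison on $R$ and the Bruhat stratification from \cite{CG97,Ant25a}. Triangular expansions in terms of $W$ are a basic device of Kostant--Kumar \cite{KK90}. Our Proposition~\ref{prop: recognition} is close in spirit to the description of the Hecke algebra by residue and vanishing conditions due to Ginzburg--Kapranov--Vasserot \cite{GKV97}. Convolution algebras have been computed at torus fixed points by Varagnolo--Vasserot \cite{VV10} and Sauter \cite{Sau13}, among others, and the coefficient in Proposition~\ref{prop: geometric leading terms} is the usual contribution of a smooth fixed point. What we add is the observation that these coefficients alone determine the algebra, so that even the simple reflections need no separate geometric treatment. We also obtain the coefficients without the fixed point localization theorem and its compatibility with convolution.

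Section~\ref{section: realization} contains the whole proof. The general facts about equivariant $K$-theory on which it relies are stated in Appendix~\ref{section: appendix}.

\section{The geometric realization}\label{section: realization}
Let $G$ be a connected reductive group over an algebraically closed field $k$, with a maximal torus and a Borel subgroup $T \subset B$. Let $\Phi$ be the root system and $U_{\alpha}$ the root subgroups. We call the roots of $B$ negative, which determines $\Phi^{\pm}$ and the set of simple roots $\Pi \subset \Phi^+$. Let $W$ be the Weyl group and $l$ its length function. For $w \in W$ we choose a representative $\dot{w} \in G$ and put
\begin{equation*}
    N(w) := \Phi^+ \cap w\Phi^-.
\end{equation*}
All varieties, including fiber products and closures, carry the reduced structure.

Fix a finite set $I$ and write $\hat{G}$, $\hat{B}$, $\hat{T}$ for the products of $G$, $B$, $T$ with $(\mathbb{G}_m)^I$. Let $q_i$ be the $i$-th coordinate character of $(\mathbb{G}_m)^I$ and set
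\begin{equation*}
    \mathcal{A} := \mathbb{Z}[q_i^{\pm 1} \mid i \in I], \qquad R := \mathbb{Z}[X^*(\hat{T})] = \mathcal{A}[X^*(T)].
\end{equation*}
Thus $R$ is the representation ring of $\hat{T}$. Let $Q$ be its field of fractions. The group $W$ acts on $R$ and $Q$, fixing $\mathcal{A}$.

\subsection{Leading terms}
We view $\End_{\mathcal{A}}(R)$ as an $R$-submodule of the $Q$-vector space $\Hom_{\mathcal{A}}(R,Q)$, where scalars act on the values of a map. The elements of $W$ are linearly independent in this space, by Dedekind's lemma on distinct characters. Let $Q[W]_{<n}$ be the $Q$-span of those of length less than $n$.

\begin{definition}
    Let $c \in Q^{\times}$ and $w \in W$. An operator $D \in \End_{\mathcal{A}}(R)$ has \emph{leading term} $cw$ if $D \in cw + Q[W]_{<l(w)}$.
\end{definition}

\begin{lemma}\label{lemma: triangular}
    For each $w \in W$, let $D_w$ be an operator with leading term in $Q^{\times}w$. Then the $D_w$ are linearly independent over $Q$, and those with $l(w)<n$ form a basis of $Q[W]_{<n}$.
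\end{lemma}
\begin{proof}
    Order $W$ by length. The matrix expressing the $D_w$ in terms of $W$ is then triangular with non-zero diagonal entries.
\end{proof}

\subsection{$K$-theory of Steinberg varieties}\label{section: steinberg}
For a $\hat{T}$-module $E$ with weights $\chi_1,\dots,\chi_d \in R$, listed with multiplicity, put
\begin{equation*}
    \eu(E) := (1-\chi_1^{-1}) \cdots (1-\chi_d^{-1}).
\end{equation*}
By \ref{K: homotopy}, $K^{\hat{T}}(E)$ is free over $R$ with basis $[\mathcal{O}_E]$. The Koszul resolution of the origin gives
\begin{equation}\label{eq: koszul}
    [\mathcal{O}_{\{0\}}] = \eu(E)\,[\mathcal{O}_E].
\end{equation}

Let $V$ be a finite-dimensional $\hat{G}$-module and let $V^- \subset V$ be a $\hat{B}$-submodule in which the trivial character of $\hat{T}$ does not occur, so that $\eu(V^-) \neq 0$. Consider
\begin{equation*}
    \tilde{V} := G \times^B V^- = \{ (gB,v) \in G/B \times V \mid v \in gV^- \}
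\end{equation*}
with its proper projection $\mu : \tilde{V} \rightarrow V$, and put
\begin{equation*}
    Z := \tilde{V} \times_V \tilde{V}, \qquad F := \mu^{-1}(V^-) = \{ (gB,v) \mid v \in V^- \cap gV^- \}.
\end{equation*}
Both $\tilde{V}$ and $Z$ lie over $G/B$, the latter through the first projection $p_1 : Z \rightarrow \tilde{V}$. The fiber of $\tilde{V}$ over the base point is $V^-$. The second projection $p_2$ identifies the fiber of $Z$ with $F$, and on these fibers $p_1$ becomes $\mu : F \rightarrow V^-$. Using \ref{K: induction} we identify
\begin{equation}\label{eq: identifications}
    K^{\hat{G}}(Z) = K^{\hat{T}}(F), \qquad K^{\hat{G}}(\tilde{V}) = K^{\hat{T}}(V^-) = R.
\end{equation}
In particular $K^{\hat{G}}(Z)$ is an $R$-module. A character $\chi \in R$ of $\hat{T}$ corresponds to the line bundle $\mathcal{L}_{\chi}$ on $\tilde{V}$ pulled back from $\hat{G} \times^{\hat{B}} k_{\chi}$. The convolution action \ref{K: convolution} of $K^{\hat{G}}(Z)$ on $K^{\hat{G}}(\tilde{V})$ is now a homomorphism of $\mathcal{A}$-algebras
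\begin{equation*}
    \rho : K^{\hat{G}}(Z) \rightarrow \End_{\mathcal{A}}(R).
\end{equation*}
Let $\delta_w \in K^{\hat{T}}(F)$ be the class of the structure sheaf of the fixed point $x_w := (\dot{w}B,0)$.

\begin{lemma}\label{lemma: skyscraper}
    The map $\rho$ is $R$-linear, and $\rho(\delta_w) = \eu(V^-)\,w$ for all $w \in W$.
\end{lemma}
\begin{proof}
    By \ref{K: convolution}, a class $\xi$ sends $[\mathcal{L}_{\chi}]$ to $(p_1)_*(\xi \otimes p_2^*\mathcal{L}_{\chi})$. By \ref{K: induction}, under \eqref{eq: identifications} this formula reads
    \begin{equation}\label{eq: action}
        \rho(\xi)(\chi) = \mu_*(\xi \otimes \mathcal{L}_{\chi}|_F) \in K^{\hat{T}}(V^-) = R.
    \end{equation}
    The right-hand side is $R$-linear in $\xi$. The fiber of $\mathcal{L}_{\chi}$ at $x_w$ has weight $w(\chi)$, and $\mu(x_w)=0$. Hence $\rho(\delta_w)(\chi) = w(\chi)[\mathcal{O}_{\{0\}}]$, which is $\eu(V^-)\,w(\chi)$ by \eqref{eq: koszul}.
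\end{proof}

Let $F_w \subset F$ be the preimage of the Bruhat cell $B\dot{w}B/B$. This cell is isomorphic to $\prod_{\alpha \in N(w)} U_{-\alpha}$ via $u \mapsto u\dot{w}B$. Since every such $u$ preserves $V^-$, we get a $\hat{T}$-equivariant isomorphism
\begin{equation*}
    \Bigl( \prod_{\alpha \in N(w)} U_{-\alpha} \Bigr) \times (V^- \cap \dot{w}V^-) \overset{\sim}{\longrightarrow} F_w, \qquad (u,v) \mapsto (u\dot{w}B,uv),
\end{equation*}
where $\hat{T}$ acts on the root subgroups by conjugation. Thus $F_w$ is a $\hat{T}$-module with origin $x_w$, and
\begin{equation}\label{eq: euler class of cell}
    \eu(F_w) = \eu(V^- \cap \dot{w}V^-) \prod_{\alpha \in N(w)} (1-e^{\alpha}) \neq 0.
\end{equation}
Let $b_w := [\mathcal{O}_{\overline{F}_w}] \in K^{\hat{T}}(F)$ be the class of its closure.

\begin{lemma}\label{lemma: cells}
    The $b_w$ span $K^{\hat{T}}(F)$ over $R$, and
    \begin{equation*}
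        \delta_w - \eu(F_w)\,b_w \in \sum_{l(y)<l(w)} R\,b_y.
    \end{equation*}
\end{lemma}
\begin{proof}
    The union $F_{\le n}$ of the $F_w$ with $l(w) \le n$ is closed in $F$, and the $F_w$ with $l(w)=n$ are the connected components of $F_{\le n} \setminus F_{\le n-1}$. So \ref{K: localization} and \ref{K: homotopy} give an exact sequence
    \begin{equation*}
        K^{\hat{T}}(F_{\le n-1}) \longrightarrow K^{\hat{T}}(F_{\le n}) \longrightarrow \bigoplus_{l(w)=n} R\,[\mathcal{O}_{F_w}] \longrightarrow 0.
    \end{equation*}
    For $l(w)=n$, regard $b_w$ and $\delta_w$ as classes on $F_{\le n}$. The class $b_w$ maps to $[\mathcal{O}_{F_w}]$, so by induction on $n$ the $b_y$ with $l(y) \le n$ span the middle term. By \eqref{eq: koszul} the class $\delta_w - \eu(F_w)b_w$ maps to zero, so it comes from the left term. Pushing forward to $F$ gives both claims.
\end{proof}

\begin{proposition}\label{prop: geometric leading terms}
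    The operator $\rho(b_w)$ has leading term $\kappa_w w$, where
    \begin{equation*}
        \kappa_w := \frac{\eu(V^-)}{\eu(F_w)} = \frac{\eu\bigl(V^-/(V^- \cap \dot{w}V^-)\bigr)}{\prod_{\alpha \in N(w)} (1-e^{\alpha})}.
    \end{equation*}
    The homomorphism $\rho$ is injective, with image $\sum_{w \in W} R\,\rho(b_w)$.
\end{proposition}
\begin{proof}
    The two expressions for $\kappa_w$ agree by \eqref{eq: euler class of cell}. Lemmas~\ref{lemma: skyscraper} and~\ref{lemma: cells} give
    \begin{equation*}
        \eu(V^-)\,w - \eu(F_w)\,\rho(b_w) \in \sum_{l(y)<l(w)} R\,\rho(b_y).
    \end{equation*}
    By induction on $l(w)$ the right-hand side lies in $Q[W]_{<l(w)}$, and dividing by $\eu(F_w)$ gives the leading term. By Lemma~\ref{lemma: triangular}, the $R$-linear map $\rho$ therefore sends the spanning family $(b_w)$ to a linearly independent family. This proves the last sentence.
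\end{proof}

\subsection{Affine Hecke algebras as rings of operators}\label{section: hecke}
Let $\mathbf{q} : \Phi \rightarrow \{q_i \mid i \in I\}$ be a $W$-invariant function. We use the Bernstein presentation \cite{Lus89}, normalized as in \cite[Definition 2.7]{Ant25a}.

\begin{definition}\label{def: hecke}
    The \emph{affine Hecke algebra} $\mathcal{H}^{\aff}_{\mathbf{q}}$ is the $\mathcal{A}$-algebra that contains $R$ as a subalgebra, is free as a right $R$-module on elements $T_w$ ($w \in W$) with $T_e=1$, and satisfies
    \begin{enumerate}[label=(\roman*)]
        \item $T_wT_y = T_{wy}$ whenever $l(wy)=l(w)+l(y)$,
        \item $(T_s+1)(T_s-\mathbf{q}(\alpha)) = 0$,
        \item $e^{\lambda}T_s - T_s e^{s(\lambda)} = (\mathbf{q}(\alpha)-1) \dfrac{e^{\lambda}-e^{s(\lambda)}}{1-e^{-\alpha}}$,
    \end{enumerate}
    where $s=s_{\alpha}$ with $\alpha \in \Pi$, and $\lambda \in X^*(T)$.
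\end{definition}

For $\alpha \in \Phi$ and $w \in W$ define elements of $Q^{\times}$ by
\begin{equation*}
    c_{\alpha} := \frac{1-\mathbf{q}(\alpha)e^{\alpha}}{1-e^{\alpha}} = 1+\frac{\mathbf{q}(\alpha)-1}{1-e^{-\alpha}}, \qquad c_w := \prod_{\alpha \in N(w)} c_{\alpha}.
\end{equation*}
Then $w(c_{\alpha}) = c_{w\alpha}$, and (iii) is equivalent to
\begin{equation}\label{eq: cross relation}
    T_s f = s(f)\,T_s + (c_{\alpha}-1)(f-s(f)) \qquad (f \in R).
\end{equation}
By induction on length, $w(f)T_w - T_wf \in \sum_{l(y)<l(w)} T_yR$, so the $T_w$ are also a basis of $\mathcal{H}^{\aff}_{\mathbf{q}}$ as a left $R$-module. Their $\mathcal{A}$-span $\mathcal{H}_{\mathbf{q}}$ is a subalgebra with the character $\sgn : T_w \mapsto (-1)^{l(w)}$. Hence $f \mapsto f \otimes 1$ identifies $R$ with the antispherical module $\mathcal{H}^{\aff}_{\mathbf{q}} \otimes_{\mathcal{H}_{\mathbf{q}}} \sgn$. We obtain a homomorphism of $\mathcal{A}$-algebras
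\begin{equation*}
    \sigma : \mathcal{H}^{\aff}_{\mathbf{q}} \rightarrow \End_{\mathcal{A}}(R)
\end{equation*}
under which $R$ acts by multiplication.

\begin{lemma}\label{lemma: algebraic leading terms}
    We have $\sigma(T_{s_{\alpha}}+1) = c_{\alpha}(1-s_{\alpha})$ for $\alpha \in \Pi$. For $w \in W$, the operator $(-1)^{l(w)}\sigma(T_w)$ has leading term $c_w w$. In particular $\sigma$ is injective.
\end{lemma}
\begin{proof}
    Put $s=s_{\alpha}$. By \eqref{eq: cross relation}, the element $T_s+1$ sends $f \in R$ to
    \begin{equation*}
        -s(f) + (c_{\alpha}-1)(f-s(f)) + f = c_{\alpha}(f-s(f)).
    \end{equation*}
    So $-\sigma(T_s)$ has leading term $c_{\alpha}s$. If $l(ws)>l(w)$, then $N(ws)$ is the disjoint union of $N(w)$ and $\{w\alpha\}$, and therefore
    \begin{equation*}
        (c_w w)(c_{\alpha}s) = c_w c_{w\alpha}\,ws = c_{ws}\,ws.
    \end{equation*}
    All other terms in the product $\sigma(T_w)\sigma(T_s)$ have length at most $l(w)$, so the second claim follows by induction. Injectivity follows from Lemma~\ref{lemma: triangular}.
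\end{proof}

These leading terms characterize the Hecke algebra.

\begin{proposition}\label{prop: recognition}
    For each $w \in W$, let $D_w \in \End_{\mathcal{A}}(R)$ have leading term $c_w w$. If $\mathcal{K} := \sum_{w \in W} R\,D_w$ is closed under composition, then $\mathcal{K} = \sigma(\mathcal{H}^{\aff}_{\mathbf{q}})$.
\end{proposition}
\begin{proof}
    Since $D_e=\id$, the ring $\mathcal{K}$ contains multiplication by every element of $R$. Let $s=s_{\alpha}$ be a simple reflection. Then $D_s = c_{\alpha}s+a$ for some $a \in Q$. As $D_s$ preserves $R$, the element $D_s(1) = c_{\alpha}+a$ lies in $R$. Hence
    \begin{equation}\label{eq: generator}
        \sigma(T_s+1) = c_{\alpha}(1-s) = D_s(1)-D_s \in \mathcal{K}.
    \end{equation}
    The $T_s$ and $R$ generate $\mathcal{H}^{\aff}_{\mathbf{q}}$, so $\sigma(\mathcal{H}^{\aff}_{\mathbf{q}}) \subset \mathcal{K}$.

    For any $w \in W$ we may therefore write
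    \begin{equation*}
        D_w - (-1)^{l(w)}\sigma(T_w) = \sum_{y \in W} f_y D_y \qquad \text{with } f_y \in R.
    \end{equation*}
    The left-hand side lies in $Q[W]_{<l(w)}$ by Lemma~\ref{lemma: algebraic leading terms}. By Lemma~\ref{lemma: triangular}, $f_y=0$ unless $l(y)<l(w)$. Induction on $l(w)$ now gives $D_w \in \sigma(\mathcal{H}^{\aff}_{\mathbf{q}})$.
\end{proof}

\subsection{Rooted representations}
The following notion is \cite[Definition 2.13]{Ant25a}.

\begin{definition}\label{def: rooted}
    An \emph{$I$-rooted representation} is a finite-dimensional $G$-module $V$, given as a direct sum of submodules $V_i$ ($i \in I$), in which every root occurs as a weight with multiplicity one and no other non-zero weight occurs.
\end{definition}

Let $V$ be $I$-rooted. We make it a $\hat{G}$-module by letting $(\mathbb{G}_m)^I$ act on $V_i$ through $q_i^{-1}$. Set $\mathbf{q}_V(\alpha) := q_i$ if the weight space $V_{\alpha}$ lies in $V_i$. This function is $W$-invariant because each $V_i$ is $G$-stable, and $\hat{T}$ acts on $V_{\alpha}$ through $\mathbf{q}_V(\alpha)^{-1}e^{\alpha}$. The subspace
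\begin{equation*}
    V^- := \bigoplus_{\alpha \in \Phi^+} V_{-\alpha}
\end{equation*}
is $\hat{B}$-stable, since $U_{\beta}V_{\lambda} \subset \bigoplus_{n \ge 0} V_{\lambda+n\beta}$. So Section~\ref{section: steinberg} applies and provides a variety $Z$ and a homomorphism $\rho$.

\begin{theorem}\label{thm: realization}
    For every connected reductive group $G$ and every $I$-rooted representation $V$, there is an isomorphism of $\mathcal{A}$-algebras
    \begin{equation*}
        \sigma^{-1} \circ \rho : K^{G \times (\mathbb{G}_m)^I}(Z) \overset{\sim}{\longrightarrow} \mathcal{H}^{\aff}_{\mathbf{q}_V}.
    \end{equation*}
\end{theorem}
\begin{proof}
    As a $\hat{T}$-module, $V^-/(V^- \cap \dot{w}V^-)$ is the sum of the $V_{-\alpha}$ with $\alpha \in N(w)$. Since $\eu(V_{-\alpha}) = 1-\mathbf{q}_V(\alpha)e^{\alpha}$, we get $\kappa_w=c_w$. By Proposition~\ref{prop: geometric leading terms}, the image of $\rho$ is thus a ring spanned over $R$ by operators with leading terms $c_w w$. By Proposition~\ref{prop: recognition} it equals the image of $\sigma$. Both maps are injective, by Proposition~\ref{prop: geometric leading terms} and Lemma~\ref{lemma: algebraic leading terms}.
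\end{proof}

Theorem~\ref{thm: intro} is the case $I=\{1,2\}$, $V_1=\mathfrak{g}_s$, $V_2=\mathfrak{g}/\mathfrak{g}_s$. We close with two remarks, which are not needed for the proof.

\begin{remark}
    The isomorphism is the only one compatible with the actions on $R$, so it coincides with the one in \cite{Ant25a}. The formula given there for a simple reflection $s=s_{\alpha}$ can be recovered as follows. The hyperplane $V^- \cap \dot{s}V^-$ of $V^-$ is $U_{-\alpha}$-stable, so $\overline{F}_s = \mathbb{P}^1 \times (V^- \cap \dot{s}V^-)$. By \eqref{eq: action}, $\rho(b_s)(1)$ is the class $1-\mathbf{q}_V(\alpha)e^{\alpha}$ of this hyperplane. Then \eqref{eq: generator} shows that $b_s$ maps to $-T_s-\mathbf{q}_V(\alpha)e^{\alpha}$.
\end{remark}

\begin{remark}
    The same argument proves Kato's three-parameter theorem \cite[Theorem 2.8]{Kat09}. Let $G=Sp(E)$ and $V=E \oplus E \oplus \Lambda^2E$, with the summands scaled by $q_0^{-1}$, $q_1^{-1}$, $q_2^{-1}$. Let $V^-$ be the sum of the weight spaces for the positive multiples of negative roots. Proposition~\ref{prop: geometric leading terms} gives $\kappa_w = \prod_{\alpha \in N(w)} c_{\alpha}$, where now
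    \begin{equation*}
        c_{\alpha} = \frac{1-q_2e^{\alpha}}{1-e^{\alpha}} \quad (\alpha \text{ short}), \qquad
        c_{\alpha} = \frac{(1-q_0e^{\alpha/2})(1-q_1e^{\alpha/2})}{1-e^{\alpha}} \quad (\alpha \text{ long}).
    \end{equation*}
    After the substitution $e^{\lambda} \mapsto e^{-\lambda}$, Kato's algebra is given by Definition~\ref{def: hecke} with $q_2$ (short) or $-q_0q_1$ (long) in place of $\mathbf{q}(\alpha)$ in (ii), and with \eqref{eq: cross relation} for these $c_{\alpha}$ in place of (iii). Section~\ref{section: hecke} uses only the basis $(T_w)$ with relation (i), the character $\sgn$, the relation \eqref{eq: cross relation} and the identity $w(c_{\alpha})=c_{w\alpha}$. It therefore applies without change.
\end{remark}

\appendix
\section{Equivariant $K$-theory and convolution}\label{section: appendix}
For a linear algebraic group $H$ acting on a quasi-projective variety $X$ over $k$, let $K^H(X)$ be the Grothendieck group of $H$-equivariant coherent sheaves. It is a module over the representation ring $R(H)$. Proper pushforward and tensoring with an equivariant vector bundle are $R(H)$-linear. We have used four standard facts. The first three belong to the foundations of the theory over an arbitrary field \cite{Tho87,Mer05}; see also \cite[\S\S 5.2, 5.4]{CG97}. The fourth is the convolution formalism of \cite[\S 5.2]{CG97}, which defines the algebra in Theorem~\ref{thm: realization} and does not depend on the characteristic.

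\begin{enumerate}[label=(K\arabic*), itemsep=4pt]
    \item\label{K: localization} If $Y \subset X$ is closed and $H$-stable, then pushforward and restriction form an exact sequence
    \begin{equation*}
        K^H(Y) \longrightarrow K^H(X) \longrightarrow K^H(X \setminus Y) \longrightarrow 0.
    \end{equation*}

    \item\label{K: homotopy} If $E$ is a finite-dimensional $H$-module, then $K^H(E)$ is a free $R(H)$-module with basis $[\mathcal{O}_E]$.

    \item\label{K: induction} Let $X$ be a $\hat{G}$-variety with an equivariant map to $G/B$, and let $X_0$ be the fiber over the base point, so that $X = \hat{G} \times^{\hat{B}} X_0$. Restricting sheaves to $X_0$, and then restricting the group, gives $R(\hat{G})$-linear isomorphisms
    \begin{equation*}
        K^{\hat{G}}(X) \overset{\sim}{\longrightarrow} K^{\hat{B}}(X_0) \overset{\sim}{\longrightarrow} K^{\hat{T}}(X_0).
    \end{equation*}
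    They commute with tensoring by equivariant vector bundles and with pushforward along proper equivariant maps over $G/B$. (For the latter, note that over the open cell through the base point, $X$ is the product of the cell with $X_0$ and equivariant sheaves are pulled back from $X_0$, so flat base change applies.)

    \item\label{K: convolution} Let $M \rightarrow Y$ be a proper map of $H$-varieties with $M$ smooth, and let $p_1,p_2$ be the projections of $M \times_Y M$. Convolution makes $K^H(M \times_Y M)$ an associative unital $R(H)$-algebra and $K^H(M)$ a left module over it. On the class of an equivariant vector bundle $\mathcal{E}$ on $M$, the action is
    \begin{equation*}
        \xi \star [\mathcal{E}] = (p_1)_*(\xi \otimes p_2^*\mathcal{E}).
    \end{equation*}
\end{enumerate}

\end{document}
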